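\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\er}{\mathbf{e}_r}
\newcommand{\et}{\mathbf{e}_\theta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvp}{\operatorname{div}'}

\begin{document}

\title{3-D axisymmetric subsonic Euler--Poisson flows with swirl:\\
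a proof by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bae and Weng that one-dimensional
subsonic solutions of the steady Euler--Poisson system in a cylinder are stable
under axisymmetric perturbations with swirl. The mass flux is represented by one
transverse vector field. The transport equations are then solved by a formula.
The radial momentum equation, kept in conservation form, and the Poisson equation
form an elliptic system that is regular on the axis and has positive energy. One
application of the contraction principle gives existence, the stability estimate
and uniqueness. The additional $C^{2,\al}$ hypothesis previously imposed for
uniqueness is not needed.
\end{abstract}

\section{Introduction and main results}

The steady Euler--Poisson system
\begin{equation}\label{EP}
\begin{cases}
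\dv(\rho\bu)=0,\\
\dv(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\Phi,\\
\dv(\rho\bu\B)=\rho\bu\cdot\nabla\Phi,\\
\Delta\Phi=\rho-b
\end{cases}
\end{equation}
governs the density $\rho$, velocity $\bu$, entropy $S$ and electric potential
$\Phi$ of an electron gas moving through fixed ions of density $b$. For fixed
constants $A,c_v>0$ and $\gamma>1$, the pressure and the Bernoulli function are
\[
p=Ae^{S/c_v}\rho^\gamma,\qquad
\B=\frac{|\bu|^2}{2}+\frac{\gamma p}{(\gamma-1)\rho}.
\]
The flow is subsonic where $|\bu|^2<c^2:=\gamma p/\rho$, and there \eqref{EP} has
both elliptic and hyperbolic modes. Our purpose is to give a simpler proof of the
main theorem of Bae and Weng \cite{BW} on subsonic flows with swirl.

Bae, Duan and Xie proved the stability of large one-dimensional subsonic
solutions for potential flow in \cite{BDX16}, using a cancellation in the
linearized system for the velocity potential and $\Phi$. They treated plane flow
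with vorticity in \cite{BDX14}. There the system for the stream function and
$\Phi$ is described as hard to solve, and a Helmholtz decomposition is used
instead. The paper \cite{BW} extends that decomposition to axisymmetric flow with
swirl, and its method has since been applied to contact discontinuities
\cite{BP,BY}. Another approach is Weng's deformation-curl-Poisson decomposition
\cite{W}; see also \cite{WYZ,XZ}. Both approaches recover the velocity from the
vorticity, which contains derivatives of the transported quantities. Global
uniqueness for irrotational flows, under boundary conditions that do not
prescribe the pressure, was recently proved in \cite{BDX26}.

\medskip
Write points of $\R^3$ as $(x,y)\in\R\times\R^2$ and put $r=|y|$, $\er=y/r$,
$\et=y^\perp/r$. The operators $\nabla'$, $D'$, $\dvp$, $\Delta'$ act in $y$
only. A function is \emph{axisymmetric} if it depends only on $(x,r)$. The
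velocity $\bu=(u_x,\,u_r\er+u_\theta\et)$ is axisymmetric if $u_x,u_r,u_\theta$
are. With $\D$ the open unit disc, the nozzle and its entrance, exit and wall are
\[
\N=(0,L)\times\D,\quad \Ga_0=\{0\}\times\overline\D,\quad
\Ga_L=\{L\}\times\overline\D,\quad \Ga_w=[0,L]\times\p\D .
\]

Fix $b_0,J_0,S_0,\rho_0>0$ and $E_0\in\R$. Let $(\bar\rho,\bar E)(x)$ solve
\[
\bar\rho'=\frac{\bar\rho\bar E}{\bar c^2-\bar u^2},\qquad
\bar E'=\bar\rho-b_0,\qquad (\bar\rho,\bar E)(0)=(\rho_0,E_0),
\]
where $\bar u=J_0/\bar\rho$, $\bar p=Ae^{S_0/c_v}\bar\rho^\gamma$ and
$\bar c^2=\gamma\bar p/\bar\rho$. As in \cite{BW}, we assume that this solution
exists on $[0,L]$, has positive density, and is subsonic:
\begin{equation}\label{sub}
\mu:=\bar c^2-\bar u^2>0\quad\text{on }[0,L].
\end{equation}
Put $\bar\bu=(\bar u,0,0)$, $\Phi_0=\int_0^x\bar E$ and $p_L=\bar p(L)$. The
\emph{background solution} $(\bar\rho,\bar\bu,S_0,\Phi_0)$ solves \eqref{EP} with
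$b=b_0$, and for it $\B-\Phi$ equals a constant $\B_0$.

Fix $\al\in(0,1)$. We write $\|\cdot\|_0$, $\|\cdot\|_\al$, $\|\cdot\|_{1,\al}$
for the norms of $C^0$, $C^\al$, $C^{1,\al}$ on the domain of the function, and
$[\,\cdot\,]_\al$ for the H\"older seminorm. Let $\delta_P=1-r$ be the distance
from $P$ to the wall, let $\delta_{P,P'}=\min(\delta_P,\delta_{P'})$, and set
\[
\|f\|_*=\|f\|_0+\sup_P\delta_P^{1-\al}|Df(P)|
+\sup_{P\ne P'}\delta_{P,P'}\frac{|Df(P)-Df(P')|}{|P-P'|^\al},
\qquad \|f\|_{**}=\|f\|_0+\|Df\|_* .
\]
These are the norms $\|\cdot\|_{1,\al}^{(-\al,\Ga_w)}$ and
$\|\cdot\|_{2,\al}^{(-1-\al,\Ga_w)}$ of \cite{BW}. We use them on $\N$, $\Ga_0$
and $\Ga_L$. Vector fields are measured in Cartesian components. Throughout,
constants depend only on $(\gamma,b_0,J_0,S_0,\rho_0,E_0,L,\al)$.

\begin{problem}\label{prob}
Given axisymmetric functions $(b,S_{en},\B_{en},\nu_{en},\Phi_{bd},p_{ex})$, find
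an axisymmetric solution of \eqref{EP}, with
$\rho,\bu,S\in C^0(\overline\N)\cap C^1(\N)$ and
$\Phi\in C^1(\overline\N)\cap C^2(\N)$, such that
\begin{align*}
&(S,\B,u_\theta,u_r)=(S_{en},\B_{en},\nu_{en},0)\ \text{ on }\Ga_0,
&& p=p_{ex}\ \text{ on }\Ga_L,\\
&\Phi=\Phi_{bd}\ \text{ on }\Ga_0\cup\Ga_L,
&& u_r=\p_r\Phi=0\ \text{ on }\Ga_w .
\end{align*}
\end{problem}

\begin{theorem}\label{main}
Assume that $\nu_{en}=0$ at $r=0$ and $\p_r\Phi_{bd}=0$ at $r=1$, and put
\[
\sigma=\|b-b_0\|_\al+\|(S_{en}-S_0,\B_{en}-\B_0,\nu_{en})\|_{1,\al}
+\|\Phi_{bd}-\Phi_0\|_{**}+\|p_{ex}-p_L\|_* .
\]
There are constants $\sigma_1,\varepsilon,C>0$, with $C\sigma_1\le\varepsilon$,
such that if $\sigma\le\sigma_1$, then Problem \ref{prob} has a solution
satisfying
\begin{equation}\label{est}
\|(\rho,\bu)-(\bar\rho,\bar\bu)\|_*+\|S-S_0\|_{1,\al}+\|\Phi-\Phi_0\|_{**}
\le C\sigma .
\end{equation}
It is the only solution for which the left side of \eqref{est} is at most
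$\varepsilon$. In particular, it is the only solution satisfying \eqref{est}.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{BW}. There, uniqueness is
proved only when $(S_{en}-S_0,\B_{en}-\Phi_{bd}-\B_0,\nu_{en})$ is also small in
$C^{2,\al}([0,1])$.
\end{remark}

The proof in \cite{BW} uses three elliptic unknowns, the linear theory of
\cite{BDX16}, a separate analysis of an equation that is singular on the axis,
estimates for characteristics, two nested Schauder fixed point arguments, and a
separate uniqueness argument. Three observations replace these steps.
\begin{enumerate}
\item The meridional mass flux is $(J_0+\dvp Z,-\p_xZ)$ for one vector field $Z$.
The entrance point of each streamline is then an explicit function of $Z$, and it
is regular on the axis.
\item We use the radial momentum equation in Cartesian conservation form and
never form the vorticity. No negative power of $r$ appears, and the transported
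quantities enter the fluxes undifferentiated. So the iteration contracts without
extra regularity of the data.
\item The linearized system for $(Z,\Phi)$ is symmetric, and \eqref{sub} makes
its energy positive.
\end{enumerate}
From elliptic theory we quote only the Lax--Milgram theorem, the Fredholm
alternative and two local estimates for a scalar equation.

Several ingredients come from earlier work. The field $Z$ is a vector form of the
Stokes stream function. Stream functions are used for subsonic flow with
vorticity in \cite{XX}, for self-gravitating flow in \cite{BDX15}, and for the
transport equations in \cite{BDX14,BW}. Working with a vector field rather than
its cylindrical component is an idea used in \cite{BW}. The square root of the
stream function was used as a regular coordinate near the axis by Weng, Xie and
Xin \cite{WXX}; see also \cite{WZ}. The positivity in the third observation is
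the counterpart, for the mass flux, of the cancellation found in \cite{BDX16}.
Reflection at corners, and contraction in a weak norm on a ball of a strong norm,
are standard.

In \S\ref{s2} we reformulate the problem in terms of $Z$. In \S\ref{s3} we solve
the linearized elliptic system and the transport equations. The contraction
argument is in \S\ref{s4}.

\section{A potential for the mass flux of axisymmetric flow with swirl}\label{s2}

We first record that
\begin{equation}\label{emb}
\|f\|_\al\le C\|f\|_*,\qquad \|f\|_*\le C\|f\|_{1,\al}.
\end{equation}
For the first inequality, let $t=|P-P'|\le1/2$. Move both points towards the axis
by $y\mapsto(1-t)y$, join the new points by a segment, and integrate
$|Df|\le\|f\|_*\delta^{\al-1}$ along the resulting path. By \eqref{emb} and the
chain rule, both $\|\cdot\|_\al$ and $\|\cdot\|_*$ are submultiplicative up to a
constant, and composition with a smooth function preserves boundedness in either
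norm.

We call an $\R^2$-valued field $Z$ \emph{radial} if $Z=\psi(x,r)\er$, or
equivalently if $Z(x,Oy)=OZ(x,y)$ for all $O\in O(2)$. For an axisymmetric
function $g$, put
\[
\zeta_g(x,y)=\int_0^1t\,g(x,ty)\,dt=\frac1{r^2}\int_0^r s\,g(x,s)\,ds,
\qquad Z_g=\zeta_g\,y .
\]
Since $\dvp(\psi\er)=r^{-1}\p_r(r\psi)$, the field $Z_g$ is the only bounded
radial field with $\dvp Z_g=g$. Its derivative is
\begin{equation}\label{DZ}
D'Z_g=\zeta_gI+(g-2\zeta_g)\,\er\otimes\er .
\end{equation}
This matrix is symmetric, so $\Delta'Z=\nabla'\dvp Z$ for radial fields. The next
lemma contains all the estimates that we need at the axis.

\begin{lemma}\label{axis}
{\rm(a)} Let $\chi(y)$ be smooth for $y\ne0$ and homogeneous of degree zero. If
$\eta$ is axisymmetric and vanishes on the axis, then
$\|\chi\eta\|\le C_\chi\|\eta\|$ for each of the norms $\|\cdot\|_\al$,
$\|\cdot\|_{1,\al}$, $\|\cdot\|_*$.

{\rm(b)} If $g$ is axisymmetric, then $\|\zeta_g\|+\|D'Z_g\|\le C\|g\|$ for each
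of the norms $\|\cdot\|_\al$, $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
(a) For $|y|\le|\tilde y|$ we have
$|\chi(y)-\chi(\tilde y)|\le C\min(1,|y-\tilde y|/|y|)
\le C|y-\tilde y|^\al|y|^{-\al}$. Since $|\eta|\le[\eta]_\al r^\al$, this gives
the $C^\al$ bound for every $\eta$ that vanishes on the axis, axisymmetric or
not. If $\eta$ is also axisymmetric and $C^{1,\al}$, then $D\eta$ vanishes on the
axis, and the $C^\al$ bound applies to both terms of
\[
D(\chi\eta)=\chi\,D\eta+(rD\chi)\;\er\cdot\int_0^1(\nabla'\eta)(x,ty)\,dt .
\]
For $\|\cdot\|_*$, use the $C^{1,\al}$ bound where $r\le1/2$ and the smoothness
of $\chi$ where $r\ge1/4$.

(b) For $0<t\le1$ the map $(x,y)\mapsto(x,ty)$ shortens distances and moves
points away from the wall. Hence $\|\zeta_g\|\le\|g\|$. Since $g-2\zeta_g$
vanishes on the axis, (a) applies to \eqref{DZ}.
\end{proof}

Consider an axisymmetric flow with $\rho>0$ and $u_x>0$. Define
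\[
\bM=(M_1,M')=(\rho u_x,\rho u_r\er),\qquad \bw=u_\theta\et,\qquad
\Lambda=ru_\theta,\qquad \K=\B-\Phi .
\]
Then \eqref{EP} is equivalent to $\dv\bM=0$ together with
\begin{gather}
\bM\cdot\nabla S=\bM\cdot\nabla\K=\bM\cdot\nabla\Lambda=0,\label{tr}\\
\p_x(u_xM')+\dvp\bigl(\rho^{-1}M'\otimes M'+\rho\,\bw\otimes\bw+pI\bigr)
=\rho\nabla'\Phi,\qquad \Delta\Phi=\rho-b.\label{ell}
\end{gather}
To see this, let
$\mathbf R=\dv(\rho\bu\otimes\bu)+\nabla p-\rho\nabla\Phi$ and assume
$\dv\bM=0$. The third equation of \eqref{EP} is $\bM\cdot\nabla\K=0$, the first
equation of \eqref{ell} is $R_r=0$, and
\[
rR_\theta=\bM\cdot\nabla\Lambda,\qquad
\bu\cdot\mathbf R=\bM\cdot\nabla\K-\frac{p}{(\gamma-1)c_v\rho}\,\bM\cdot\nabla S .
\]
Since $u_x>0$, the equivalence follows.

We satisfy $\dv\bM=0$ identically by writing
\begin{equation}\label{M}
\bM=(J_0+\dvp Z,\,-\p_xZ),\qquad Z\text{ radial}.
\end{equation}
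The unknowns are now
\[
U=(Z,\Psi),\quad\text{where }\Psi=\Phi-\Phi_0,\qquad\text{and}\qquad
\W=(S-S_0,\K-\B_0,\bw).
\]
We call $U$ \emph{symmetric} if $Z$ is radial and $\Psi$ is axisymmetric, and we
write $Q=(\Psi,DU)$. The density is determined by Bernoulli's law
\begin{equation}\label{bern}
\frac{|\bM|^2}{2\rho^2}+\frac{|\bw|^2}{2}
+\frac{\gamma A}{\gamma-1}e^{S/c_v}\rho^{\gamma-1}=\K+\Phi_0+\Psi .
\end{equation}
At the background, the $\rho$-derivative of the left side is $\mu/\bar\rho>0$. By
the implicit function theorem, for $x\in[0,L]$ and $(Q,\W)$ in a fixed small
ball, \eqref{bern} has exactly one root $\rho$ near $\bar\rho(x)$. We always take
this root. Then $\rho$, $p$ and $\bu=\bM/\rho+(0,\bw)$ are smooth functions of
$(x,Q,\W)$, with $\rho>0$ and $u_x>0$, and they take their background values at
$(Q,\W)=0$.

Let $\Psi_b$ be the function on $\overline\N$ that is affine in $x$ and equals
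$\Phi_{bd}-\Phi_0$ on $\Ga_0\cup\Ga_L$. Then $\|\Psi_b\|_{**}\le C\sigma$, and
$\p_r\Psi_b=0$ on $\Ga_w$. With $\K_{en}=\B_{en}-\Phi_{bd}|_{\Ga_0}$, the
boundary conditions of Problem \ref{prob} become
\begin{gather}
(S,\K,\Lambda)=(S_{en},\K_{en},r\nu_{en})\ \text{ on }\Ga_0,\label{bcW}\\
\p_xZ=0\ \text{ on }\Ga_0\cup\Ga_w,\qquad
\Psi=\Psi_b\ \text{ on }\Ga_0\cup\Ga_L,\qquad
\p_r\Psi=0\ \text{ on }\Ga_w,\label{bcU}\\
p=p_{ex}\ \text{ on }\Ga_L.\label{bcp}
\end{gather}
We shall deduce Theorem \ref{main} from the following statement.

\begin{theorem}\label{main2}
There are constants $\kappa,\sigma_2,C>0$ such that if $\sigma\le\sigma_2$, then
the problem \eqref{tr}--\eqref{bcp} has exactly one solution with $U$ symmetric,
$\|U\|_{**}\le\kappa$, and $S,\K,\Lambda$ axisymmetric and in
$C^0(\overline\N)\cap C^1(\N)$. It satisfies
$\|U\|_{**}+\|\W\|_{1,\al}\le C\sigma$.
\end{theorem}

\section{Linear problems associated with \eqref{tr}--\eqref{bcp}}\label{s3}

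\subsection{Linearization of \eqref{ell} and \eqref{bcp}}

Define three positive functions of $x$ by
\begin{equation}\label{coef}
a=\frac{\bar c^2}{\bar\rho\mu},\qquad \beta=\frac{\bar u}{\mu},\qquad
d=\frac{\bar\rho}{\mu},\qquad\text{so that}\qquad ad-\beta^2=\frac1\mu>0 .
\end{equation}
By \eqref{bern}, the part of $\rho-\bar\rho$ that is linear in $Q$ is
$\dot\rho=d\Psi-\beta\dvp Z$. The corresponding part of $p-\bar p$ is
$\bar c^2\dot\rho$, and
\[
\bar c^2\dot\rho-\bar\rho\Psi=J_0(\beta\Psi-a\dvp Z).
\]
Put $q=p-\bar p-\bar c^2\dot\rho$. Substitute \eqref{M} into \eqref{ell}, divide
the first equation by $J_0$, and use $\nabla'\dvp Z=\Delta'Z$. Given \eqref{bcU},
we find that \eqref{ell} and \eqref{bcp} are equivalent to
\begin{equation}\label{lin}
\begin{cases}
-\p_x(\bar\rho^{-1}\p_xZ)-a\Delta'Z+\beta\nabla'\Psi=\p_xF+\dvp G+f&\text{in }\N,\\
-\Delta\Psi+d\Psi-\beta\dvp Z=h&\text{in }\N,\\
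\dvp Z=g&\text{on }\Ga_L,
\end{cases}
\end{equation}
where
\begin{equation}\label{rhs}
\begin{gathered}
J_0F=(u_x-\bar u)\p_xZ,\qquad
J_0G=-\rho^{-1}\p_xZ\otimes\p_xZ-\rho\,\bw\otimes\bw-qI,\qquad
J_0f=(\rho-\bar\rho)\nabla'\Psi,\\
h=b-b_0-(\rho-\bar\rho-\dot\rho),\qquad
g=\Bigl(\frac{\bar\rho}{\bar u}\Psi_b+\frac{q+p_L-p_{ex}}{J_0a}\Bigr)\Big|_{\Ga_L}.
\end{gathered}
\end{equation}

Let $N$ be any of $F$, $G$, $f$, $q$ and $\rho-\bar\rho-\dot\rho$. It is a smooth
function of $(x,Q,\W)$, and both $N$ and $\p_QN$ vanish at $(Q,\W)=0$. By
Taylor's formula, $N$ is a combination of the terms $Q_iQ_j$ and $\W_i$ with
smooth coefficients, and $\p_QN$ is such a combination of the terms $Q_i$ and
$\W_i$. Hence, for $(Q,\W)$ and $(\tilde Q,\tilde\W)$ small in $\|\cdot\|_*$,
\begin{equation}\label{non}
\begin{aligned}
\|N\|_*&\le C\bigl(\|Q\|_*^2+\|\W\|_*\bigr),\\
\|N-\tilde N\|_\al&\le C\|(Q,\tilde Q,\W,\tilde\W)\|_\al\,\|Q-\tilde Q\|_\al
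+C\|\W-\tilde\W\|_\al .
\end{aligned}
\end{equation}

\subsection{Linearized elliptic system for $(Z,\Psi)$}

We now regard $(F,G,f,h,g,\Psi_b)$ as given. We call these data \emph{admissible}
if:
\begin{itemize}
\item $F$ and $f$ are radial, and $F=0$ on $\Ga_0\cup\Ga_w$;
\item $G=G_1\,\er\otimes\er+G_2\,\et\otimes\et$, and $G_1,G_2,h,g,\Psi_b$ are
axisymmetric;
\item $\Psi_b$ is affine in $x$, and $\p_r\Psi_b=0$ on $\Ga_w$.
\end{itemize}

\begin{proposition}\label{linear}
For admissible data, put
\[
m_0=\|(F,G,f,h,g)\|_\al+\|\Psi_b\|_{1,\al},\qquad
m_1=\|(F,G,g)\|_*+\|(f,h)\|_\al+\|\Psi_b\|_{**}.
\]
If $m_1<\infty$, then the problem \eqref{lin}, \eqref{bcU} has exactly one
symmetric solution with $\|U\|_{**}<\infty$. It satisfies
\[
\|U\|_{1,\al}\le Cm_0,\qquad \|U\|_{**}\le Cm_1 .
\]
\end{proposition}

The proof uses two classical local estimates. Let $V$ be a ball, or a half-ball
centred on its flat face, of radius $R\le1$. Let $V'$ be the concentric one of
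radius $R/2$. Let $(a_{ij})$ be Lipschitz and uniformly elliptic, and let
$v\in H^1(V)$ vanish on the flat face, if there is one.
\begin{itemize}
\item[(E1)] Suppose that
$\p_i(a_{ij}\p_jv)+b_i\p_iv+c_0v=\p_iF_i+f$ weakly, with $F_i\in C^\al$ and
$b_i,c_0,f$ bounded. Then
\[
\|v\|_{C^{1,\al}(V')}\le C_R\bigl(\|v\|_{L^2}+\|F\|_\al+\|f\|_0\bigr).
\]
See \cite[Theorems 8.17, 8.25 and Corollary 8.36]{GT}.
\item[(E2)] Suppose that $v$ is bounded and $a_{ij}\p_{ij}v=f$ weakly, with
$f\in C^\al$. Then $v\in C^{2,\al}(V')$ and, with $C$ independent of $R$,
\[
R^2\|D^2v\|_{0,V'}+R^{2+\al}[D^2v]_{\al,V'}
\le C\bigl(\|v\|_0+R^2\|f\|_0+R^{2+\al}[f]_\al\bigr).
\]
See \cite[Theorems 8.8, 8.12, 9.19 and Corollaries 6.3, 6.7]{GT}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{linear}]
\textbf{1.} \emph{Homogeneous boundary conditions.}
Extend $g$ to $\N$ independently of $x$. For radial $Z$, the conditions
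$\dvp Z=g$ on $\Ga_L$ and $\p_xZ=0$ on $\Ga_w$ together say that $Z=Z_g$ on
$\Ga_L\cup\Ga_w$. By Lemma \ref{axis}(b), the pair $(Z_g,\Psi_b)$ satisfies both
of the asserted estimates, so we may subtract it from $U$. This replaces
$(G,f,h)$ by $(G+agI,\ f-\beta\nabla'\Psi_b,\ h-d\Psi_b+\beta g)$ and adds the
term $\dvp H$, with $H=\nabla'\Psi_b$, to the second equation. The field $H$ is
radial and vanishes on $\Ga_w$. Keeping the same letters, we must solve
\begin{equation}\label{hom}
\begin{aligned}
-\p_x(\bar\rho^{-1}\p_xZ)-a\Delta'Z&=\p_xF+\dvp G+f-\beta\nabla'\Psi,\\
-\Delta\Psi&=\dvp H+h+\beta\dvp Z-d\Psi,
\end{aligned}
\end{equation}
with
\begin{equation}\label{hombc}
Z=0\text{ on }\Ga_L\cup\Ga_w,\quad \p_xZ=0\text{ on }\Ga_0,\quad
\Psi=0\text{ on }\Ga_0\cup\Ga_L,\quad \p_r\Psi=0\text{ on }\Ga_w .
\end{equation}
Here $\|(F,G,H,f,h)\|_\al\le Cm_0$ and $\|(F,G,H)\|_*\le Cm_1$. Because $F=0$ on
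$\Ga_0$ and $H=0$ on $\Ga_w$, the Neumann conditions in \eqref{hombc} are the
natural ones in the weak formulation. A solution with $\|U\|_{**}<\infty$ has
$D^2U\in L^1$, so it is a weak solution.

\smallskip
\textbf{2.} \emph{The decoupled problem.}
Delete the terms containing $\beta$ and $d$ from \eqref{hom}, and allow $f,h$ to
be merely bounded. The Lax--Milgram theorem gives a unique weak solution with
boundary conditions \eqref{hombc}, and bounds it in $H^1$. The problem is
invariant under $U\mapsto(O^{-1}Z(x,Oy),\Psi(x,Oy))$ for $O\in O(2)$, so this
solution is symmetric. We claim that
\begin{equation}\label{dec}
\|U\|_{1,\al}\le C\bigl(\|(F,G,H)\|_\al+\|(f,h)\|_0\bigr).
\end{equation}

Reflect the first equation across $x=0$, extending $F$ oddly and everything else
evenly. Then $F$ stays in $C^\al$, the coefficients stay Lipschitz, and $Z$ is a
weak solution in $(-L,L)\times\D$ with zero boundary values. Applying (E1) to
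$\Psi$ and to each component of $Z$ proves \eqref{dec} where $r\le3/4$.

Where $1/2<r<1$, write $Z=\psi\er$. In the $(x,r)$-plane the equations read
\begin{align*}
-\p_x(\bar\rho^{-1}\p_x\psi)-a\p_r^2\psi-\frac ar\p_r\psi+\frac a{r^2}\psi
&=\p_xF_r+\p_rG_1+\frac{G_1-G_2}{r}+f_r,\\
-\p_x^2\Psi-\p_r^2\Psi-\frac1r\p_r\Psi&=\p_rH_r+\frac{H_r}{r}+h,
\end{align*}
where $F_r,f_r,H_r$ denote radial components. Reflect across $r=1$, extending
$\psi,F_r,H_r$ oddly and $\Psi,G_1$ evenly. The extensions of $F_r,H_r,G_1$ are
$C^\al$, because $F_r=H_r=0$ on the wall. Extend the lower order coefficients and
the undifferentiated sources so that every term of the first equation is odd and
every term of the second is even. They remain bounded. Splitting a test function
into its odd and even parts shows that both equations hold weakly across $r=1$.
Each point of the wall is now an interior point or a point of a flat Dirichlet
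boundary, so (E1) completes the proof of \eqref{dec}. The reflected functions are
$C^1$, so by parity the Neumann conditions hold pointwise.

\smallskip
\textbf{3.} \emph{The coupled problem.}
Let $Y$ be the Banach space of symmetric pairs in $C^{1,\al}(\overline\N)$, and
let $U_0\in Y$ be the solution from Step 2. For $U\in Y$, let $\mathcal CU$ solve
the decoupled problem with right sides $-\beta\nabla'\Psi$ and
$\beta\dvp Z-d\Psi$. Then \eqref{hom}--\eqref{hombc} is the equation
$U-\mathcal CU=U_0$. By \eqref{dec},
$\|\mathcal CU\|_{1,\al}\le C\|U\|_{C^1}$, so $\mathcal C$ is compact on $Y$.

Suppose that $U=\mathcal CU$. Since $Z=\psi\er$ vanishes on the wall, on each
cross-section we have
\[
\int_\D\bigl((\dvp Z)^2-|D'Z|^2\bigr)\,dy=2\pi\int_0^1\p_r(\psi^2)\,dr=0 .
\]
Testing the two equations with $Z$ and $\Psi$ therefore gives
\[
\int_\N\Bigl(\bar\rho^{-1}|\p_xZ|^2+|\nabla\Psi|^2
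+\bigl[a(\dvp Z)^2-2\beta\Psi\dvp Z+d\Psi^2\bigr]\Bigr)=0 .
\]
The bracket is nonnegative by \eqref{coef}. Hence $\p_xZ=0$ and $\nabla\Psi=0$,
and the conditions on $\Ga_L$ give $U=0$. By the Fredholm alternative,
$I-\mathcal C$ has a bounded inverse. This proves existence, uniqueness and
$\|U\|_{1,\al}\le Cm_0$.

\smallskip
\textbf{4.} \emph{The weighted estimate.}
Let $v$ be $\Psi$ or a component of the reflected $Z$. By \eqref{hom},
\[
a_1\p_x^2v+a_2\Delta'v=f_v,
\]
with $a_1,a_2$ positive and Lipschitz. On $\N$, the function $f_v$ is a sum of
first derivatives of $F,G,H$ and of terms bounded in $C^\al$ by $Cm_1$. In the
case of $Z$ it is extended evenly in $x$.

Let $V$ be a ball in the domain of $v$, or a half-ball centred on an end where
$v=0$, whose radius $R$ is comparable to its distance from the wall. On $V$,
\[
\|f_v\|_0\le Cm_1R^{\al-1},\qquad [f_v]_\al\le Cm_1R^{-1}.
\]
Subtract from $v$ its affine Taylor polynomial at the centre of $V$. This changes
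neither the equation nor the zero boundary values, and by Step 3 the difference
is at most $Cm_1R^{1+\al}$. So (E2) gives
\[
R^{1-\al}\|D^2v\|_{0,V'}+R\,[D^2v]_{\al,V'}\le Cm_1 .
\]
For a small fixed $c_1>0$, any two points with $|P-P'|\le c_1\delta_{P,P'}$ lie
in one such $V'$. For all other pairs, the bound
$|D^2v|\le Cm_1\delta^{\al-1}$ controls the weighted H\"older quotient. Thus
$\|U\|_{**}\le Cm_1$.
\end{proof}

\subsection{Transport equations}

For $\kappa>0$, define
\[
\X_\kappa=\{U\text{ symmetric}:\ \|U\|_{**}\le\kappa,\ \
\p_xZ=0\text{ on }\Ga_0\cup\Ga_w\}.
\]

\begin{proposition}\label{transport}
There is $\kappa_0>0$ such that, for $U\in\X_{\kappa_0}$ and $\bM$ given by
\eqref{M}, the problem \eqref{tr}, \eqref{bcW} has exactly one axisymmetric
solution in $C^0(\overline\N)\cap C^1(\N)$. The corresponding $\W=\W[U]$
satisfies, for $U,\tilde U\in\X_{\kappa_0}$,
\[
\|\W[U]\|_{1,\al}\le C\sigma,\qquad
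\|\W[U]-\W[\tilde U]\|_\al\le C\sigma\|U-\tilde U\|_{1,\al}.
\]
\end{proposition}

\begin{proof}
\textbf{1.} Write $Z=\zeta y$. Near the axis we apply Lemma \ref{axis}(b) with
$g=\dvp Z$, and away from it we use $\zeta=Z\cdot y/r^2$. This gives
\begin{equation}\label{zeta}
\|\zeta\|_{1,\al}\le C\kappa_0,\qquad
\|\zeta-\tilde\zeta\|_\al\le C\|U-\tilde U\|_{1,\al}.
\end{equation}
For $\kappa_0$ small, put
\[
\tau=(1+2\zeta/J_0)^{1/2},\qquad T(x,y)=\tau(x,y)\,y .
\]
Then $\|T-y\|_{1,\al}\le C\kappa_0$, and $\tau$ is constant on $\Ga_w$ because
$\p_xZ=0$ there. So the radial maps $T(x,\cdot)$ are diffeomorphisms of
$\overline\D$ onto one and the same disc. Define
$\Theta:\overline\N\to\overline\D$ by
\[
T(0,\Theta(x,y))=T(x,y).
\]
Then $\Theta=ky$ with $k=\tau/\tau(0,\Theta)$. By the inverse function theorem
and the chain rule, $\|\Theta\|_{1,\al}+\|k\|_{1,\al}\le C$.

The function $\frac12J_0|T|^2=\frac12J_0r^2+r^2\zeta$ has $r$-derivative
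$rM_1>0$ and $x$-derivative $-rM'\cdot\er$. So the integral curves of $\bM$ in
$0<r<1$ are the curves $|\Theta|=s$, $0<s<1$, in the $(x,r)$-plane. Each is a
graph over $[0,L]$ starting at $(0,s)$. By continuity up to the axis and the
wall, the unique solution of \eqref{tr}, \eqref{bcW} is obtained by composing the
entrance data with $\Theta$. In terms of $\bw=\Lambda\et/r$, it is
\begin{equation}\label{formula}
S=S_{en}(\Theta),\qquad \K=\K_{en}(\Theta),\qquad \bw=k\,\bw_{en}(\Theta),
\qquad\text{where }\bw_{en}=\nu_{en}\et .
\end{equation}
By Lemma \ref{axis}(a) and \eqref{emb},
$\|(S_{en}-S_0,\K_{en}-\B_0,\bw_{en})\|_{1,\al}\le C\sigma$. The first estimate
follows.

\smallskip
\textbf{2.} For $\phi\in C^{1,\al}(\overline\D)$ we have
$\phi(\Theta)-\phi(\tilde\Theta)
=\int_0^1D\phi(t\Theta+(1-t)\tilde\Theta)\,dt\,(\Theta-\tilde\Theta)$. Since
$\Theta$ and $\tilde\Theta$ are uniformly Lipschitz,
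\begin{equation}\label{comp}
\|\phi(\Theta)-\phi(\tilde\Theta)\|_\al
\le C\|\phi\|_{1,\al}\|\Theta-\tilde\Theta\|_\al .
\end{equation}
Take $\phi(y)=T(0,y)-y$. The definitions of $\Theta$ and $\tilde\Theta$ give
\[
\Theta-\tilde\Theta=(T-\tilde T)(x,y)-(T-\tilde T)(0,\tilde\Theta)
-\bigl(\phi(\Theta)-\phi(\tilde\Theta)\bigr).
\]
By \eqref{comp}, the last term has $C^\al$ norm at most
$C\kappa_0\|\Theta-\tilde\Theta\|_\al$, so for small $\kappa_0$ it can be
absorbed. Using \eqref{zeta}, and then \eqref{comp} with $\phi=\tau(0,\cdot)$, we
obtain
\[
\|\Theta-\tilde\Theta\|_\al+\|k-\tilde k\|_\al\le C\|U-\tilde U\|_{1,\al}.
\]
The second estimate follows by applying \eqref{comp} to \eqref{formula}.
\end{proof}

\begin{remark}
Only the norm $\|\nu_{en}\et\|_{1,\al}$ was used. So $\nu_{en}$ may be measured
in $C^{1,\al}([0,1])$ instead of $C^{1,\al}(\Ga_0)$, which allows
$\nu_{en}'(0)\ne0$. Indeed, $r\et=y^\perp$ is smooth, and Lemma \ref{axis}(a)
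applies to $\nu_{en}-\nu_{en}'(0)r$.
\end{remark}

\section{Proof of the main theorems}\label{s4}

\subsection{Proof of Theorem \ref{main2}}

\paragraph{Step 1: The iteration map.}
Decrease $\kappa_0$ so that \eqref{non} applies to $(Q,\W[U])$ whenever
$U\in\X_{\kappa_0}$ and $\sigma\le\kappa_0$. For such $U$, evaluate \eqref{rhs}
at $(Q,\W[U])$. These data are admissible; in particular, $F=0$ on
$\Ga_0\cup\Ga_w$ because $\p_xZ=0$ there. Let $\mathcal JU$ be the solution of
\eqref{lin}, \eqref{bcU} given by Proposition \ref{linear}. By the uniqueness
statements in Propositions \ref{linear} and \ref{transport}, the solutions
considered in Theorem \ref{main2} are exactly the pairs $(U,\W[U])$ with
$U\in\X_\kappa$ and $\mathcal JU=U$, provided that $\kappa\le\kappa_0$.

Combine \eqref{non} with Propositions \ref{linear} and \ref{transport}. For
$U,\tilde U\in\X_\kappa$ and $\kappa\le\kappa_0$, we get
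\begin{align}
\|\mathcal JU\|_{**}&\le C_1\bigl(\|U\|_{**}^2+\sigma\bigr),\label{high}\\
\|\mathcal JU-\mathcal J\tilde U\|_{1,\al}
&\le C_1(\kappa+\sigma)\|U-\tilde U\|_{1,\al},\label{low}
\end{align}
with $C_1\ge1$ independent of $\kappa$ and $\sigma$. For \eqref{low}, we apply
the first estimate of Proposition \ref{linear} to the difference of the two
linear problems, in which $b$, $p_{ex}$ and $\Psi_b$ cancel.

\paragraph{Step 2: Existence and uniqueness.}
Set
\[
\kappa=\min\Bigl(\kappa_0,\frac1{4C_1}\Bigr),\qquad
\sigma_2=\frac{\kappa}{2C_1}.
\]
If $\sigma\le\sigma_2$, then $\mathcal J$ maps $\X_\kappa$ into itself by
\eqref{high}, and it has Lipschitz constant at most $1/2$ in the $C^{1,\al}$
metric by \eqref{low}. The set $\X_\kappa$ is complete in this metric, since by
the Arzel\`a--Ascoli theorem the bound $\|U\|_{**}\le\kappa$ passes to limits.
Hence $\mathcal J$ has exactly one fixed point $U\in\X_\kappa$. For it,
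\eqref{high} gives $\|U\|_{**}\le\frac14\|U\|_{**}+C_1\sigma$, so
$\|U\|_{**}\le2C_1\sigma$. The bound on $\W$ is in Proposition \ref{transport}.
\qed

\subsection{Proof of Theorem \ref{main}}

Let $\sigma\le\sigma_2$, and let $(U,\W)$ be given by Theorem \ref{main2}. Define
$\rho$ by \eqref{bern}, and put $\bu=\bM/\rho+(0,\bw)$ and $\Phi=\Phi_0+\Psi$. By
\S\ref{s2}, $(\rho,\bu,S,\Phi)$ solves Problem \ref{prob}. The differences
$\rho-\bar\rho$ and $\bu-\bar\bu$ are smooth functions of $(x,Q,\W)$ that vanish
at $(Q,\W)=0$. So Theorem \ref{main2} gives \eqref{est}.

Conversely, take a solution of Problem \ref{prob} for which the left side of
\eqref{est} is at most $\varepsilon$. For small $\varepsilon$ it has $\rho>0$ and
$u_x>0$. Let $\bu'=u_r\er+u_\theta\et$, and let $O$ be any reflection of $\R^2$.
Then $u_r\er=\frac12\bigl(\bu'(x,y)+O\bu'(x,Oy)\bigr)$, and therefore
\[
\|(M_1-J_0,M')\|_*\le C\varepsilon .
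\]
Put $Z=Z_{M_1-J_0}$. The continuity equation gives
$\p_xZ=Z_{\p_xM_1}=-Z_{\dvp M'}=-M'$, so \eqref{M} holds. By Lemma
\ref{axis}(b), $\|D'Z\|_*\le C\varepsilon$. Hence $U=(Z,\Phi-\Phi_0)$ satisfies
$\|U\|_{**}\le C\varepsilon$.

Fix $\varepsilon$ so small that $\|U\|_{**}\le\kappa$ and that $\rho$ is the root
of \eqref{bern} selected in \S\ref{s2}. Then $(U,\W)$ solves
\eqref{tr}--\eqref{bcp}, so it is the solution of Theorem \ref{main2}. Since
$(U,\W)$ determines $(\rho,\bu,S,\Phi)$, uniqueness follows. Finally, take
$\sigma_1=\min(\sigma_2,\varepsilon/C)$, with $C$ the constant in \eqref{est}.
\qed

\end{document}
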